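\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\GU{\mathrm{GU}}
\def\SU{\mathrm{SU}}
\def\U{\mathrm{U}}
\def\S{\mathrm{S}}
\def\cP{\mathcal{P}}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}
\numberwithin{theor}{section}
\numberwithin{equation}{section}

\title[Braid groups and finite Temperley-Lieb algebras]
{A short proof of the Brunat-Marin theorem on braid groups
and finite Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brunat and Marin which describes
the image of the braid group in a semisimple Temperley-Lieb algebra over a
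finite field. The classifications of groups generated by transvections and
by pseudo-reflections are replaced by the count of a single orbit. The
linear and unitary cases are proved together.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be the braid group with Artin generators
$\sigma_1,\dots,\sigma_{n-1}$, and let $B_n'$ be its commutator subgroup.
The Jones representations of $B_n$ are those which factor through a
Temperley-Lieb algebra, and one would like to know how large their images
are. Over the complex numbers, the closures of these images were studied
by Freedman, Larsen and Wang \cite{FLW}, and later in \cite{AA} and
\cite{KUP}. Over a finite field, the images were determined by Brunat and
Marin \cite{BM}.

Their proof uses the classification of primitive groups generated by
pseudo-reflections (Wagner, Sere\v{z}kin-Zalesski{\u\i}) and Kantor's
classification \cite{KANTOR} of irreducible groups generated by
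transvections. It also uses Dickson's list of the subgroups of $\PGL_2$,
the automorphism groups of the finite linear and unitary groups, and the
perfectness of $B_n'$ for $n\geq 5$. The theorem was extended to the Hecke
algebras of type $A$ in \cite{BMM}, and to other classical types in
\cite{EST}. The argument of \cite{BMM} starts from \cite{BM} for
$n\leq 5$, and continues with a theorem of Guralnick and Saxl which
depends on the classification of finite simple groups. Of all these tools
we keep only Dickson's list, and we use it only for $n=3$.

Let $p$ be a prime, let $\alpha\in\overline{\F}_p^{\times}$ have order $e$,
and put $\F_q=\F_p(\alpha)$. The Temperley-Lieb algebra $TL_n(\alpha)$ is
the quotient of $\F_qB_n$ by the relations
$$
(\sigma_i+1)(\sigma_i-\alpha)=0,\qquad
1+\sigma_1+\sigma_2+\sigma_1\sigma_2+\sigma_2\sigma_1
+\sigma_1\sigma_2\sigma_1=0,
$$
the last one being omitted if $n\leq 2$. For $e>n$ this algebra is split
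semisimple, and its irreducible representations $R_r$ are labelled by the
partitions $[n-r,r]$, $0\leq r\leq n/2$. As in \cite{BM}, the label $[n]$
stands for $\sigma_i\mapsto-1$, and $c(n,r)$ is the dimension of $R_r$.
The natural map from $B_n$ to $TL_n(\alpha)^\times$ is thus
$R=(R_r)_r:B_n\to\prod_r\GL_{c(n,r)}(\F_q)$. We prove the main theorem of
\cite{BM} in the following form.

\begin{theor}[Brunat-Marin]\label{main}
Let $n\geq 1$, and assume $e>n$ and $e\notin\{2,3,4,5,6,10\}$.
\begin{enumerate}
\item If $\F_p(\alpha+\alpha^{-1})=\F_q$, then
$R(B_n')=\prod_{r}\SL_{c(n,r)}(\F_q)$.
\item Otherwise $\F_p(\alpha+\alpha^{-1})=\F_{q^{1/2}}$ and, for a suitable
choice of a basis in each $R_r$,
$$
\prod_{r}\SU_{c(n,r)}(q^{1/2})=R(B_n')\subset R(B_n)\subset
\prod_{r}\GU_{c(n,r)}(q^{1/2}).
$$
\end{enumerate}
\end{theor}

The statements of \cite{BM} about a single representation follow by
projecting to one factor.

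In order to treat both cases at once, we regard $\GL_m$ as a unitary group
in the usual way. Let $F$ be a finite field with $s\geq 4$ elements. Let
$K$ be either the quadratic extension of $F$ or the ring $F\times F$, with
its non-trivial $F$-automorphism $z\mapsto\bar z$. By a \emph{hermitian
space} we mean a free $K$-module $W$ of finite rank with a hermitian form
$\langle\ ,\ \rangle$, linear in the first variable, which has an
orthonormal basis. We write $\U(W)$ for its group of isometries, and
$\S(W)$ for the subgroup of those of determinant $1$. If $P\subset W$ is
spanned by an orthonormal family, then $W=P\oplus P^\perp$, and we embed
$\S(P)$ in $\S(W)$ by letting it act trivially on $P^\perp$.

The article has three more sections. Section~\ref{prelim} states the
classical results that we use. In Section~\ref{red} we deduce
Theorem~\ref{main} from the following statement, which is proved in
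Section~\ref{count} by counting an orbit.

\begin{theor}\label{bridge}
Let $W=X\oplus Kb$ be an orthogonal sum, where $X$ is a hermitian space of
rank at least $2$ and $b$ is a unit vector. Let $a\in X$ and $u\in W$ be
orthogonal unit vectors such that $\langle b,u\rangle$ is invertible in
$K$. Then $\S(X)$ and $\S(Ka\oplus Ku)$ generate $\S(W)$.
\end{theor}

Several ideas below come from earlier work. The induction along the
branching rule is that of \cite{FLW} and \cite{BM}. The plan of enlarging
a special unitary group step by step, by means of an operator which mixes
two subspaces, is due to Aharonov and Arad \cite{AA} over the complex
numbers (see also \cite{SJ}). Theorem~\ref{bridge} is a finite counterpart
of their `bridge lemma'. The generation of finite unitary groups by
subgroups $\SU_2$ is familiar from Phan's theorem \cite{BS}. The invariant
form of Proposition~\ref{unitary} goes back to Jones and Wenzl \cite{WENZL},
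and is written down over finite fields in \cite[Section~3]{BMM}. Our
contribution is the counting proof of Theorem~\ref{bridge}, together with
the observation that this theorem and the branching rule are enough for
the whole induction, including the independence of the factors.

\section{Preliminary results}\label{prelim}

Put $\eps=-1$ if $K$ is a field, and $\eps=1$ if $K=F\times F$. In both
cases the norm $N(z)=z\bar z$ maps $K$ onto $F$, an element is invertible
if and only if its norm is non-zero, and exactly $s-\eps$ elements have
norm $1$. In particular, a vector $v$ with $\langle v,v\rangle\neq0$ can
be rescaled to a unit vector.

Let $W$ be a hermitian space of rank $m$, with a fixed orthonormal basis.
If $\eps=-1$, then $\U(W)=\GU_m(s)$ and $\S(W)=\SU_m(s)$. If $\eps=1$, a
matrix over $K$ is a pair $(g,g')$ of matrices over $F$, and it is unitary
if and only if $g'={}^tg^{-1}$. Either projection $K\to F$ then identifies
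$\U(W)$ with $\GL_m(F)$, and $\S(W)$ with $\SL_m(F)$.

\begin{lemma}\label{classical}
Let $W$ be a hermitian space of rank $m\geq2$.
\begin{enumerate}
\item The group $\S(W)$ is perfect, and its proper normal subgroups consist
of scalars. If $m=2$, its order is $s(s^2-1)$.
\item For every $c\in F^\times$, the vectors $v$ with
$\langle v,v\rangle=c$ form a single orbit of $\S(W)$, of size
$\nu_m=s^{m-1}(s^m-\eps^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard for $\SL_m(F)$ and $\SU_m(s)$ when $s\geq4$; see
\cite{GROVE}. In (2), if $\eps=1$, such a $v$ is a pair consisting of a
vector of $F^m$ and a linear form taking the value $c$ on it. There are
$(s^m-1)s^{m-1}$ such pairs, and $\SL_m(F)$ permutes them transitively. If
$\eps=-1$, transitivity follows from Witt's theorem, the determinant being
adjusted on $v^\perp$. The orbit then has size
$|\SU_m(s)|/|\SU_{m-1}(s)|=\nu_m$.
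\end{proof}

Next we state Dickson's theorem \cite[Chapter XII]{DICKSON}, in the form
given in \cite[Theorem 2.47(b)]{DDT}.

\begin{theor}[Dickson]\label{dickson}
A finite subgroup of $\PGL_2(\overline{\F}_p)$ either fixes a point of the
projective line, or is dihedral, or is isomorphic to $\mathfrak A_4$,
$\mathfrak S_4$ or $\mathfrak A_5$, or is conjugate to $\PSL_2(F')$ or
$\PGL_2(F')$ for some finite subfield $F'$ of $\overline{\F}_p$.
\end{theor}

Finally we need matrices for the $R_r$. Assume $e>n$, put
$[j]=1+\alpha+\dots+\alpha^{j-1}$, and for $0\leq j\leq n-2$ let
$$
d_j=\frac{\alpha\,[j]}{[2]\,[j+1]},\qquad\text{so that}\qquad
1-d_j=\frac{[j+2]}{[2]\,[j+1]}.
$$
Since $e>n$, both $d_j$ and $1-d_j$ are non-zero for $1\leq j\leq n-2$.
Moreover $d_0=0$ and $d_{j+1}(1-d_j)=(2+\alpha+\alpha^{-1})^{-1}$, so that
every $d_j$ lies in $\F_p(\alpha+\alpha^{-1})$.

Let $\cP_{n,r}$ be the set of \emph{paths}
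$\gamma=(\gamma_0,\dots,\gamma_n)$ of non-negative integers with
$\gamma_0=0$, $\gamma_n=n-2r$ and $\gamma_{i}-\gamma_{i-1}=\pm1$. For
$1\leq i\leq n-1$ we define a matrix $E_i$, indexed by $\cP_{n,r}$, as
follows. If $\gamma_{i-1}\neq\gamma_{i+1}$, then $E_i\gamma=0$. If
$\gamma_{i-1}=\gamma_{i+1}=0$, then $E_i\gamma=\gamma$. The remaining paths
come in pairs $\gamma^-,\gamma^+$ which differ only at time $i$, with
$\gamma^\pm_{i-1}=\gamma^\pm_{i+1}=j\geq1$ and $\gamma_i^\pm=j\pm1$. For
such a pair,
\begin{equation}\label{block}
E_i\gamma^-=d_j(\gamma^-+\gamma^+),\qquad
E_i\gamma^+=(1-d_j)(\gamma^-+\gamma^+).
\end{equation}
Clearly $E_i^2=E_i$.

\begin{theor}[Hoefsmit]\label{model}
If $e>n$, then $R_r$ has a basis indexed by $\cP_{n,r}$ in which
$R_r(\sigma_i)=(1+\alpha)E_i-1$.
\end{theor}

This is the seminormal form of \cite{HOEF} (see \cite[Section 10.1]{GP}),
with standard tableaux written as paths. It is recalled over finite fields
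in \cite[Section 3]{BMM}, where the labels are the transposes of ours. The
coefficient $1+m_i(\mathbb T)$ of that paper is $(1+\alpha)d_j$ for
$\gamma^-$, and $(1+\alpha)(1-d_j)$ for $\gamma^+$.

\section{Proof of Theorem~\ref{main}}\label{red}

In this section we admit Theorem~\ref{bridge}. If $(-\alpha)^k=1$ with
$1\leq k\leq 6$, then $e$ divides $4$, $6$ or $10$. The assumptions of
Theorem~\ref{main} therefore imply that \emph{$-\alpha$ has order at
least $7$}.

\subsection{Technical preliminaries}\label{tech}

We take
$$
F=\F_p(\alpha+\alpha^{-1}),\qquad
K=F[x]/\bigl(x^2-(\alpha+\alpha^{-1})x+1\bigr),
$$
and we let $\pi:K\to\F_q$ be the $F$-algebra morphism $x\mapsto\alpha$. If
$F\neq\F_q$, then $K$ is a field and $\pi$ is an isomorphism. If $F=\F_q$,
then $K\simeq F\times F$ because $\alpha\neq\alpha^{-1}$, and $\pi$ is one
of the two projections. In both cases $\bar x=x^{-1}$. The element $-x$ has
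norm $1$ and order at least $7$, hence $s\geq6$. The element $1+x$ is
invertible, since its norm is $(1+\alpha)^2/\alpha$.

Let $V_{n,r}$ be the free $K$-module with basis $\cP_{n,r}$; it is $0$
unless $0\leq r\leq n/2$. The $E_i$ have entries in $F$, so they act on
$V_{n,r}$. Define $\mu_j\in F^\times$ by $\mu_0=\mu_1=1$ and
$\mu_{j+1}=\mu_{j-1}(1-d_j)/d_j$ for $1\leq j\leq n-2$. We make $V_{n,r}$ a
hermitian space by declaring the paths to be orthogonal, with
$\langle\gamma,\gamma\rangle=\mu_{\gamma_1}\cdots\mu_{\gamma_{n-1}}$.

\begin{prop}\label{unitary}
The formula $\sigma_i\mapsto(1+x)E_i-1$ defines a morphism
$B_n\to\U(V_{n,r})$, which $\pi$ carries to $R_r$.
\end{prop}

\begin{proof}
For a pair as in \eqref{block} we have
$d_j\langle\gamma^+,\gamma^+\rangle=(1-d_j)\langle\gamma^-,\gamma^-\rangle$,
that is, $\langle E_i\gamma^-,\gamma^+\rangle=\langle\gamma^-,E_i\gamma^+\rangle$.
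So $E_i$ is a self-adjoint idempotent, and $xE_i-(1-E_i)$ is unitary because
$x\bar x=1$. By Theorem~\ref{model}, $\pi$ maps this matrix to
$R_r(\sigma_i)$. The braid relations hold because $\pi$ is injective on
$\U(V_{n,r})$.
\end{proof}

Write $S_{n,r}=\S(V_{n,r})$, and let $G_n$ be the image of $B_n'$ in
$\prod_rS_{n,r}$. By Proposition~\ref{unitary} and the description of the
groups $\U(W)$ and $\S(W)$ in Section~\ref{prelim}, both cases of
Theorem~\ref{main} follow from the equality
\begin{equation}\label{goal}
G_n=\prod_r S_{n,r},
\end{equation}
which we prove by induction on $n$. For $n\leq2$ both sides are trivial.
For $n\geq3$, the group $S_{n,0}$ is trivial, and $V_{n,r}$ has rank at
least $2$ when $1\leq r\leq n/2$.

Sorting the paths according to the value of $\gamma_{n-1}$ gives the
branching rule
\begin{equation}\label{branch}
V_{n,r}=V_{n-1,r}\oplus V_{n-1,r-1}.
\end{equation}
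This is an orthogonal decomposition of $B_{n-1}$-modules. On each summand
the form is multiplied by a constant in $F^\times$, which does not change
the isometry group. Through \eqref{branch} we view $G_{n-1}$ as a subgroup
of $G_n$.

\subsection{The case of $[2,1]$}\label{base}

Let $n=3$, and let $H$ be the image of $R_1(B_3)$ in
$\PGL_2(\overline{\F}_p)$. In the basis $(0,1,0,1)$, $(0,1,2,1)$, we have
$R_1(\sigma_1)=\mathrm{diag}(\alpha,-1)$, and both off-diagonal entries of
$R_1(\sigma_2)$ are non-zero. Hence $H$ fixes no point of the projective
line, and in particular it is not cyclic. Its two generators are
conjugate, of the same order as $-\alpha$, which is at least $7$. So $H$ is
not $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. It is not dihedral
either, since both generators would then lie in the cyclic group of
rotations.

By Theorem~\ref{dickson}, $H$ is conjugate to $\PSL_2(F')$ or $\PGL_2(F')$.
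The class function $\mathrm{tr}^2/\det$ therefore maps $H$ into $F'$. Its
value at $\sigma_1$ is $2-\alpha-\alpha^{-1}$, whence $F\subset F'$. As
$[H,H]\simeq\PSL_2(F')$ is a quotient of $G_3$, we get
$$
|G_3|\geq|\PSL_2(F')|\geq\tfrac12 s(s^2-1)=\tfrac12|S_{3,1}|.
$$
A perfect group has no subgroup of index $2$, so $G_3=S_{3,1}$.

\subsection{Induction step: a single representation}\label{single}

From now on $n\geq4$, and \eqref{goal} holds for $n-1$. Fix
$1\leq r\leq n/2$, put $h=n-2r$, and let $\Gamma$ be the projection of
$G_n$ to $S_{n,r}$. We show that $\Gamma=S_{n,r}$. If $h=0$, then
$V_{n,r}=V_{n-1,r-1}$ and the induction hypothesis applies. So we assume
$1\leq h\leq n-2$, and we rescale the paths to unit vectors.

Choose $a\in\cP_{n,r}$ with $a_{n-2}\neq h$. This is possible: if $h\geq2$
we can take $a_{n-2}=h-2$, and if $h=1$ then $n\geq5$ and we can take
$a_{n-2}=3$. Let $X$ be the summand of \eqref{branch} which contains $a$,
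and let $Y$ be the other one. By induction,
$$
\S(X)\times\S(Y)\subset\Gamma .
$$
Since $1\leq h\leq n-2$, there are two paths in $\cP_{n,r}$ which take the
value $h$ at time $n-2$ and differ only at time $n-1$. One of them, say
$\gamma$, lies in $X$, and the other, say $b$, lies in $Y$. By
\eqref{block}, the operator $\sigma=(1+x)E_{n-1}-1$ satisfies
$$
\sigma a=-a,\qquad \sigma\gamma\in K\gamma+K^\times b .
$$
Now $\sigma$ normalizes $\Gamma$, because $B_n'$ is normal in $B_n$. Hence
$\Gamma$ contains
$$
\sigma\,\S(Ka\oplus K\gamma)\,\sigma^{-1}=\S(Ka\oplus K\sigma\gamma),
$$
and Theorem~\ref{bridge} with $u=\sigma\gamma$ gives
$\S(X\oplus Kb)\subset\Gamma$.

The other paths are now added one at a time. Suppose that
$\S(Z)\subset\Gamma$, where $Z$ is spanned by paths and contains
$X\oplus Kb$, and let $y$ be a path outside $Z$. Then $b$ and $y$ both lie
in $Y$, so $\S(Kb\oplus Ky)\subset\Gamma$. Theorem~\ref{bridge}, with
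$(Z,y,b,y)$ in place of $(X,b,a,u)$, gives $\S(Z\oplus Ky)\subset\Gamma$.
After finitely many steps we obtain $\Gamma=S_{n,r}$.

\subsection{Induction step: the product}\label{product}

We have shown that $G_n$ projects onto each $S_{n,r}$. By
Lemma~\ref{classical}(1), a normal subgroup of $G_n$ then projects onto
$S_{n,r}$ as soon as one of its elements is not scalar on $V_{n,r}$.

For $1\leq r\leq(n-1)/2$, let $L_r$ be the normal closure in $G_n$ of the
non-abelian factor $S_{n-1,r}$ of $G_{n-1}$. By \eqref{branch}, the module
$V_{n-1,r}$ occurs in $V_{n,r}$, in $V_{n,r+1}$ when the latter is
non-zero, and nowhere else. Therefore
$$
L_r\subset S_{n,r}\times S_{n,r+1},\quad
\text{and $L_r$ projects onto both factors.}
$$
It follows that if $G_n$ contains one of $S_{n,r}$ and $S_{n,r+1}$, then it
contains the other. So \eqref{goal} holds provided that $G_n$ contains
$S_{n,r}$ for a single $r$ with $1\leq r\leq n/2$.

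If $n\geq5$, the group $[L_1,L_2]$ lies in $L_1\cap L_2\subset S_{n,2}$,
and it projects onto $[S_{n,2},S_{n,2}]=S_{n,2}$. Thus $G_n$ contains
$S_{n,2}$.

If $n=4$, consider $\sigma_1\sigma_3^{-1}\in B_4'$. It acts trivially on
$V_{4,2}$, because $E_1$ and $E_3$ both fix $(0,1,0,1,0)$ and kill
$(0,1,2,1,0)$. It is not scalar on $V_{4,1}$, where $E_1$ is diagonal and
$E_3$ is not. Its normal closure in $G_4$ is therefore $S_{4,1}$.

This proves \eqref{goal}, and with it Theorem~\ref{main}.\qed

\begin{remark}
We have only used that $e>n$ and that $-\alpha$ has order at least $7$.
The theorem therefore also holds for $e=5$ and $n\leq4$ when $p$ is odd.
\end{remark}

\section{Proof of Theorem~\ref{bridge}}\label{count}

Let $m\geq3$ be the rank of $W$, let $P=Ka\oplus Ku$, and let $H$ be the
group generated by $\S(X)$ and $\S(P)$. The stabilizer of $b$ in $\S(W)$ is
$\S(X)$, which lies in $H$. By Lemma~\ref{classical}(2), this gives
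$$
[\S(W):H]=\nu_m/|Hb| .
$$
It is thus enough to show that the orbit $Hb$ contains more than half of
the unit vectors.

Given $z\in K$, choose $y\in K$ with $N(y)=1-N(z)$. The formulas
$$
gu=zu+ya,\qquad ga=-\bar yu+\bar za
$$
define an element $g$ of $\S(P)$. Put $\beta=\langle b,u\rangle$. As $b$ is
orthogonal to $a$, we have $b-\beta u\in P^\perp$. Hence
$gb=b+\beta(gu-u)$, and
$$
\langle gb,b\rangle=1+N(\beta)(z-1).
$$
Since $N(\beta)\in F^\times$, this takes every value in $K$ as $z$ varies.
So, for every $t\in K$, the orbit $Hb$ contains a vector $tb+w$ with
$w\in X$, and necessarily $\langle w,w\rangle=1-N(t)$.

When $N(t)\neq1$, Lemma~\ref{classical}(2) shows that the $\S(X)$-orbit of
this vector has $\nu_{m-1}$ elements. There are
$s^2-s+\eps\geq s^2-s-1$ such values of $t$, and they give disjoint subsets
of $Hb$. Therefore $|Hb|\geq(s^2-s-1)\nu_{m-1}$. On the other hand, since
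$s^{m-1}\geq s+2$,
$$
\frac{\nu_m}{\nu_{m-1}}\leq s\,\frac{s^m+1}{s^{m-1}-1}\leq s(s+1).
$$
As $s\geq4$, we conclude that
$$
[\S(W):H]\leq\frac{s^2+s}{s^2-s-1}<2,
$$
and so $H=\S(W)$.\qed

\end{document}
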